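# A short proof of local monomialization

Claude

*Autonomous unpublished manuscript*

**Contents**

- Introduction: Statement of the main result; Geometry and valuations; Overview of the proof
- 1\. Preliminaries: Valuations; Birational transforms
- 2\. Frames and moves: Perron transforms; Frames; Moves; Pairs
- 3\. Rank 1: Monomialization of an element; Monomialization in rank 1
- 4\. Monomialization

## Introduction

### Statement of the main result

Take $n$ functions $x_1,\dots,x_n$ of $n$ variables $y_1,\dots,y_n$ whose Jacobian does not vanish identically. Near a zero of the Jacobian, changes of coordinates need not lead to any simple normal form. Cutkosky [C1] showed that in characteristic zero there is one, provided we may also blow up on both sides and follow one valuation at a time. We give a short proof of his theorem.

**Theorem A** (Cutkosky). *Let $R\subset S$ be excellent regular local rings of the same dimension, containing a field of characteristic zero. Assume that the quotient field $K$ of $S$ is algebraic over the quotient field $J$ of $R$, and let $V$ be a valuation ring of $K$ dominating $S$. Then there are sequences of monoidal transforms $R\to R'$ and $S\to S'$, with $V$ dominating $S'$ and $S'$ dominating $R'$, and regular parameters $(x_1,\dots,x_n)$ of $R'$ and $(y_1,\dots,y_n)$ of $S'$, such that*
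$$x_i=\delta_i\,y_1^{a_{i1}}\cdots y_n^{a_{in}}\qquad(1\le i\le n),$$
*where the $\delta_i$ are units of $S'$, the $a_{ij}$ are nonnegative integers, and $\det(a_{ij})\neq0$.*

This is Theorem A of [C1], whose arXiv numbering we use. There $K$ is assumed finite over $J$, which we will not need. Like the original, our proof relies on basic commutative algebra and on Hironaka's resolution theorems. In rank 1, resolution serves only to prepare the initial coordinates.

The original proof fills most of a monograph. Cutkosky later treated transcendental extensions [C2] and analytic maps [C3]. He notes in [C3] that the analytic method can be adapted to simplify the algebraic proof, but that two complications remain: residue fields grow, and formal constructions have to be approximated by algebraic ones. Belotto da Silva and Bierstone [BB] gave a different proof for varieties, by order reduction with logarithmic derivations. Their blowups are local in the étale topology.

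The present proof dispenses with three parts of the original.

1. There is no reduction of multiplicity. The algorithms of [C1, Theorems 3.8 and 3.12] are replaced by differentiating a polynomial until its degree is zero.
2. Every center is defined in the local ring itself. Power series are used only to compute derivatives. Thus there are no étale or formal transforms, and no need to algebraize them as in [C1, Theorems 3.9–3.11].
3. Residue field extensions need no bookkeeping. The new parameter created by a transform is given by a single formula, which is the same in $R$ and in $S$.

### Geometry and valuations

A valuation selects a point on every blowup, and Theorem A concerns these points only. It is the counterpart for morphisms of Zariski's local uniformization [Z]. The difficulty lies in allowing only regular centers on both sides. For varieties, if more general birational modifications are permitted, there is a global theorem [AK], [ADK], which we do not use. Applications of Theorem A to the factorization of birational maps are given in [C1].

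### Overview of the proof

Suppose first that $V$ has rank 1. We use parameters $(y_1,\dots,y_s,z_1,\dots,z_d)$ in which the values of the $y_i$ form a rational basis of the value group. A *term* is a unit times a monomial in $y$.

Let $g$ depend only on $y,z_1,\dots,z_j$, and suppose that $\partial g/\partial z_j$ is a term. Integrating gives $g=a+c\zeta$, where $a$ does not involve $z_j$, $c$ is a term, and $\zeta$ is a parameter. Transforms in the earlier variables make one of $a,c$ divide the other. Then $g$ is either a term or a term times a parameter. In the second case, one Perron transform makes $g$ a term. By induction on the degree, every polynomial can therefore be made a term (Theorem 3.1).

Now suppose that $R$ and $S$ share $z_1,\dots,z_l$, and let $f$ be the next parameter of $R$. Applying Theorem 3.1 to derivatives, we reach $f=a+c\zeta$ in $\hat S$, with $a$ a series in $y,z_1,\dots,z_l$. Let $G$ be an algebraic equation for a truncation of $a$. We show that one of $G(f),G'(f),G''(f),\dots$ becomes a term times a parameter in both rings. The Perron transforms along it create one more shared parameter (Theorem 3.4). Section 4 passes to arbitrary rank.

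Several ideas are borrowed. The strategy of gaining one parameter at a time, the intermediate form $a+c\zeta$, the use of an equation for $a$, and the outline of Section 4 come from [C1]. Monomializing a polynomial by Perron transforms that respect the order of the variables is due to Zariski [Z]; see [D] for a version with key polynomials. Derivations along the fibres are central in [BB]. Treating the derivatives of a polynomial before the polynomial itself is a classical device for valued fields, used by Kaplansky [K] and Cohen [Co].

## 1. Preliminaries

All rings contain $\mathbb Q$. A local ring $A$ has maximal ideal $m(A)$, residue field $\kappa(A)$ and completion $\hat A$. If $A$ is regular, then $\hat A\cap\operatorname{Frac}A=A$ by faithful flatness. We keep the hypotheses of Theorem A and write $\nu$ for the valuation of $V$. If $A\subset V$ and $P$ is a prime of $V$, then $A_P$ means $A_{P\cap A}$.

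### Valuations

Let $A\subset B$ be domains, with $A$ noetherian and $\operatorname{Frac}B$ algebraic over $\operatorname{Frac}A$. For a prime $Q$ of $B$ and $q=Q\cap A$,
$$\operatorname{ht}Q+\operatorname{trdeg}_{\kappa(A_q)}\kappa(B_Q)\le\operatorname{ht}q.\tag{1.1}$$
Equality holds if $A$ is regular and $B$ is a finitely generated $A$-algebra [M, Theorems 15.5 and 15.6].

Taking $A=R$ and $B=S$ shows that $S$ dominates $R$ and that $\kappa(S)$ is algebraic over $\kappa(R)$. Taking $B=V$ shows that the rank of $V$ and $\operatorname{trdeg}_{\kappa(R)}\kappa(V)$ are finite. Recall also that an algebraic extension of valued fields induces an algebraic extension of residue fields and a torsion extension of value groups [ZS, Chapter VI].

Suppose that $\nu$ has rank 1, so that its values are real, and let $A$ be a regular local ring dominated by $V$. The least value on $m(A)^N$ tends to infinity with $N$. Hence $\nu$ extends by continuity to a map $\nu:\hat A\to[0,\infty]$ obeying the usual rules for sums and products. It is positive exactly on $m(\hat A)$, and it is compatible with inclusions of such rings. The elements of infinite value form a prime ideal of $\hat A$ that meets $A$ in zero.

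### Birational transforms

Let $A$ be an excellent regular local ring dominated by $V$. Let $p\ne0$ be a prime with $A/p$ regular, and let $q\in p$ have least value. The *monoidal transform* of $A$ along $V$ with center $p$ is the localization of $A[p/q]$ at the center of $V$. A *transform* of $A$ is the result of finitely many such steps. It is again excellent and regular, and it is a localization of a finitely generated $A$-algebra.

**Theorem 1.1** (Hironaka [H, Main Theorem II and Theorem $\mathrm I_2^{N,n}$]). *Let $A$ be an excellent regular local ring containing $\mathbb Q$.*

1. *For each ideal $I\ne0$, there is a sequence of blowups of $\operatorname{Spec}A$, with regular centers lying over the zero set of $I$, after which $I$ is generated at every point by a monomial in regular parameters.*
2. *For each integral closed subscheme $Z$, there is a sequence of blowups of $\operatorname{Spec}A$, with regular centers lying over the singular locus of $Z$, after which the strict transform of $Z$ is regular.*

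**Lemma 1.2.** *Let $A$ be an excellent regular local ring dominated by $V$.*

1. *Any finitely many nonzero elements of $A$ are units times monomials in regular parameters of some transform.*
2. *Any $h\in V\cap\operatorname{Frac}A$ lies in some transform $A'$. If $P$ is a prime of $V$ and $h\in A_P$, we can take $A'_P=A_P$.*

*Proof.* For (1), apply Theorem 1.1(1) to the product. For (2), write $h=a/b$ with $a,b\in A$, choosing $b\notin P$ if $h\in A_P$. Apply Theorem 1.1(1) to $(a,b)$. The principal ideal $(a,b)A'$ is generated by $b$, since $\nu(b)\le\nu(a)$. If $b\notin P$, no center meets the fibre over $P\cap A$. ∎

In particular, every transform of $R$ is contained in a transform of $S$.

**Lemma 1.3.** *There are transforms $R_1\subset S_1$ of $R$ and $S$ with $\kappa(V)$ algebraic over $\kappa(R_1)$. All transforms of $R_1$ and of $S_1$ then have the same dimension.*

*Proof.* Lift a transcendence basis of $\kappa(V\cap J)$ over $\kappa(R)$, say of size $e$, to $V\cap J$. Choose $R_1$ containing the lifts, and then $S_1\supset R_1$. By the equality case of (1.1), the dimensions in question are $\dim R-e$ and $\dim S-e$. ∎

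## 2. Frames and moves

From here through Theorem 3.4, we assume that $\nu$ has rank 1 and that $\kappa(V)$ is algebraic over $\kappa(R)$.

Fix a maximal subfield $k$ of $R$. Then $\kappa(V)$ is algebraic over $k$. Fix also $t_1,\dots,t_s\in R$ whose values form a basis of $\mathbb Q\otimes\nu(K^\times)$. By Lemma 1.2(1), $s\le\dim R$; put $d=\dim R-s$. The letter $A$ denotes a transform of $R$ or of $S$, so $\dim A=s+d$.

### Perron transforms

The following lemma goes back to [Z]. Its termination argument is of the kind used in [G].

**Lemma 2.1.** *Let $(u_1,\dots,u_r,z)$ be regular parameters of $A$, where $z$ lists the remaining ones. Let $\Lambda$ be the group of Laurent monomials in $u$.*

1. *Suppose the $\nu(u_i)$ are rationally independent, and let $\mu\in\Lambda$ have $\nu(\mu)\ge0$. Then there are a basis $u'$ of $\Lambda$ and a transform $A'$ with regular parameters $(u',z)$, such that $\mu$ is a monomial in $u'$.*
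2. *Suppose the $\nu(u_i)$ are rationally dependent. Then there are a basis $(u'_1,\dots,u'_{r-1},\theta)$ of $\Lambda$ with $\nu(\theta)=0$, and a transform $A'$, such that $(u',z)$ is part of a regular system of parameters and $A'/(u',z)$ is the localization of the polynomial ring $\kappa(A)[\theta]$ at a maximal ideal.*

*In both cases $A'$ is a localization of the $A$-algebra generated by the new basis. The $u_i$, and the generators of the centers used, are monomials in that basis.*

*Proof.* In case (2), choose $\mu\ne1$ in $\Lambda$ with $\nu(\mu)=0$. Write $\mu=\prod u_i^{\alpha_i}$. As long as exponents of both signs occur, choose $\alpha_a$ largest and $\alpha_b$ smallest, and blow up $(u_a,u_b)$.

If $\nu(u_a)=\nu(u_b)$, put $\theta=u_a/u_b$. The new ring is a localization of $A[T]/(u_bT-u_a)$. Since the residue of $\theta$ is algebraic over $\kappa(A)$, we have reached (2).

Otherwise, dividing the one of $u_a,u_b$ with larger value by the other gives regular parameters of the new ring. The residue field is unchanged. One of $\alpha_a,\alpha_b$ is replaced by $\alpha_a+\alpha_b$, which lies strictly between them. So either $\max\alpha_i-\min\alpha_i$ drops, or it stays the same and fewer exponents are extremal.

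The process therefore stops. If it stops because the exponents no longer have both signs, they are all nonnegative, since $\nu(\mu)\ge0$. This proves (1). It cannot happen in case (2), where $\mu\neq1$ and $\nu(\mu)=0$. ∎

### Frames

**Definition 2.2.** A *frame* is a ring $A$ as above, with regular parameters $(y_1,\dots,y_s,z_1,\dots,z_d)$ such that each $t_i$ is a unit times a monomial in $y$. A *term* of $A$ is a unit of $\hat A$ times a monomial in $y$.

Every $A$ has a transform that is a frame. Indeed, make the $t_i$ units times monomials by Lemma 1.2(1). As long as more than $s$ parameters occur in them, reduce their number by Lemma 2.1(2).

In a frame, the $\nu(y_i)$ are rationally independent and the matrix of exponents of the $t_i$ is nonsingular. So the terms are exactly the divisors in $\hat A$ of powers of $t_1\cdots t_s$. Consequently *factors of terms are terms, and a term remains a term in every larger frame*. Here and below, an element and its image in the completion of a larger frame are denoted by the same letter.

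The algebraic closure $\kappa$ of $k$ in $\hat A$ is a coefficient field. Since $1+m(\hat A)$ is uniquely divisible, we can multiply the $y_i$ by units of $\hat A$ to get elements $\hat y_i$ such that each $t_i$ is an element of $\kappa^\times$ times a monomial in $\hat y$. Then $\hat A=\kappa[[\hat y,z]]$. The elements $t,z$ are algebraically independent over $k$, and $\kappa[\hat y]$ is algebraic over $k[t]$.

Let $\partial_i=\partial/\partial z_i$ in the coordinates $(\hat y,z)$. Every term $c$ divides $\partial_ic$. For $0\le j\le d$ and $f\in\hat A$, put
$$\hat A_{\le j}=\kappa[[\hat y,z_1,\dots,z_j]],\qquad I_j(f)=(\partial_{j+1}f,\dots,\partial_df)\subset\hat A.$$
Thus $f\in\hat A_{\le j}$ if and only if $I_j(f)=0$.

Let $A\subset B$ be frames, and let $\partial$ be a derivation of $\hat B$ that kills $k[t]$. Then $\partial$ kills $\kappa[\hat y]$. By continuity we have the chain rule
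$$\partial f=\sum_{i=1}^d(\partial_if)\,\partial z_i\qquad(f\in\hat A).\tag{2.1}$$

**Lemma 2.3.** *Suppose that $I_j(f)$ is generated by a term. Then $f=a+c\zeta$, where $a\in\hat A_{\le j}$, $c\in\hat A_{\le0}$ is a term generating $I_j(f)$, $\zeta\in m(\hat A)$, and $I_j(\zeta)=(1)$.*

*Proof.* Choose the generator $c$ to be a monomial in $\hat y$. Obtain $a$ from $f$ by setting $z_{j+1}=\dots=z_d=0$. In characteristic zero, each monomial of $f-a$ contributes to some $\partial_if$ with $i>j$, so it is divisible by $c$. Put $\zeta=(f-a)/c$. ∎

We call $g\in\hat A$ *linear over $\hat A_{\le j}$* if $g=c\zeta$, where $c\in\hat A_{\le0}$ is a term, $\zeta\in m(\hat A)$, and $I_j(\zeta)=(1)$.

### Moves

A *move of level $0$* is an application of Lemma 2.1(1) to the parameters $y$ of a frame. It gives a frame with the same $z$. Given terms $c_1,c_2$ with $\nu(c_1)\le\nu(c_2)$, such a move makes $c_1$ divide $c_2$.

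To define the other moves, attach to each $g\in K^\times$ an element $g^*$ as follows. Let $N>0$ be least such that $h=g^Nt^{-\alpha}$ has value zero for some $\alpha\in\mathbb Z^s$. Let $\Phi\in k[T]$ be the minimal polynomial of the residue of $h$ in $\kappa(V)$, and set
$$g^*=\Phi(h).$$
This element depends on $g$ but not on any frame.

**Lemma 2.4.** *Let $A$ be a frame and $1\le j\le d$. Let $g\in A\cap\hat A_{\le j}$ be linear over $\hat A_{\le j-1}$. Then $A$ has a transform $A'$ that is a frame with parameters*
$$(y',z_1,\dots,z_{j-1},g^*,z_{j+1},\dots,z_d),$$
*and $g$ is a term of $A'$.*

*Proof.* We have $g=c\zeta$ with $\partial_j\zeta$ a unit. So $g=y^\beta\zeta_1$, where $\zeta_1$ is a unit multiple of $\zeta$. This element lies in $\hat A\cap\operatorname{Frac}A=A$, and it can replace $z_j$ as a regular parameter.

Apply Lemma 2.1(2) to $(y,\zeta_1)$, obtaining $A'$ and a basis $(y',\theta)$. The $t_i$ and $g$ are units times monomials in $y'$. In particular, the $\nu(y'_i)$ are rationally independent.

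Now $h$ is a unit $\delta$ of $A$ times a nontrivial Laurent monomial in $(y,\zeta_1)$ of value zero. Hence $h=\delta\theta^e$ with $e\ne0$. Modulo $y'$ and the $z_i$ with $i\ne j$, the ring $A'$ is a localization of $\kappa(A)[\theta,\theta^{-1}]$, and $g^*$ becomes $\Phi(\bar\delta\theta^e)$. This Laurent polynomial has no repeated factor, because the characteristic is zero. It is not a unit in the localization, because $\nu(g^*)>0$. So it is a uniformizer. ∎

We call this transform a *move of level $j$ along $g$*.

**Lemma 2.5.** *Let $A\to A'$ be a sequence of moves, and let $\partial'_i$ be the derivations of the frame $A'$.*

1. *For every $j$, $\hat A_{\le j}$ maps into $\hat A'_{\le j}$. For $j\ge1$, there is a term $e_j$ of $A'$ such that $\partial'_jf=e_j\,\partial_jf$ for all $f\in\hat A_{\le j}$.*
2. *If all the moves have level at most $j$, then $\partial'_if=\partial_if$ for all $f\in\hat A$ and $i>j$. Thus $I_j(f)$ keeps its generators, and an element linear over $\hat A_{\le j}$ is linear over $\hat A'_{\le j}$.*

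*Proof.* We may consider a single move. By (2.1), it suffices to check that $\partial'_iz_m=0$ for $i>m$, that $\partial'_mz_m$ is a term, and that $\partial'_iz_m=\partial_iz_m$ when $i$ exceeds the level. These are clear whenever $z_m$ is unchanged.

So let the move have level $m$, along $g$. Since $\Phi'(h)$ is a unit, differentiating $g^*=\Phi(h)$ gives $\partial'_ig=\varepsilon g\,\partial'_ig^*$ with $\varepsilon$ a unit. For $i\ge m$, (2.1) then gives
$$(\partial_mg)\,\partial'_iz_m=\varepsilon g\,\partial'_ig^*.$$
Both $\partial_mg$ and $g$ are terms of $A'$. Also $\partial'_ig^*$ is $0$ for $i>m$ and $1$ for $i=m$. The assertions follow. ∎

### Pairs

From now on we also write $R$ and $S$ for transforms of the original rings.

**Definition 2.6.** A *pair of type $l$* is an inclusion of frames $R\subset S$, with parameters $(x,w_1,\dots,w_d)$ and $(y,z_1,\dots,z_d)$, such that $w_j=z_j$ for $j\le l$.

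For $j\le l$, (2.1) shows that $\hat R_{\le j}$ maps into $\hat S_{\le j}$, and that the two derivations $\partial_j$ agree on $\hat R_{\le j}$. So if $R$ admits a move of level $j\le l$ along $g$, then so does $S$.

**Lemma 2.7.** *Let $R\subset S$ be frames. Let $R\to R'$ be a move of level $0$, or a move along an element $g$ that is a term of $S$. Then moves of level $0$ lead from $S$ to a frame containing $R'$.*

*Proof.* The ring $R'$ is obtained by adjoining finitely many Laurent monomials of nonnegative value in $x$ (and $g$), and localizing at the center of $V$. Each of them is a unit of $S$ times a Laurent monomial in $y$. Apply Lemma 2.1(1). ∎

For a pair of type $l$, a *move of the pair* is one of the following:

- a move of level $0$ in either ring;
- for $1\le j\le l$, a move of level $j$ in $R$, together with the move in $S$ along the same element;
- for $j>l$, a move of level $j$ in $S$ alone.

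Each is followed by moves of level $0$ in $S$ that restore the inclusion, as in Lemma 2.7. The result is again a pair of type $l$, because $g^*$ is the same in both rings. The parameters $w_{l+1},\dots,w_d$ do not change.

## 3. Rank 1

### Monomialization of an element

**Theorem 3.1.** *Let $R\subset S$ be a pair of type $l$, and let $0\le j\le d$. Let $A=S$; if $j\le l$, we also allow $A=R$. Each of the following can be achieved by moves of the pair of level at most $j$.*

1. *A given $f\in\hat A_{\le j}$ with $\nu(f)<\infty$ becomes a term.*
2. *A given $f\in\hat A_{\le j}$ becomes divisible by a given term $c$ with $\nu(c)<\nu(f)$.*
3. *A given $g\in\hat A$, with $I_j(g)$ generated by a term, becomes either a term or linear over $\hat A_{\le j}$.*

*Proof.* We first show that (1) and (2) imply (3) for the same $j$. Write $g=a+c\zeta$ as in Lemma 2.3. By Lemma 2.5, this decomposition keeps its properties under moves of level at most $j$.

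If $\nu(a)\le\nu(c)$, make $a$ a term, and then make it divide $c$. Now $g=a(1+(c/a)\zeta)$ is a term. If $\nu(a)>\nu(c)$, make $c$ divide $a$. Then $a/c$ is a nonunit of $\hat A_{\le j}$, so $g=c(\zeta+a/c)$ is linear over $\hat A_{\le j}$.

We prove (1) and (2) by induction on $j$.

**Step 1.** *Put $B=R$ if $j\le l$, and $B=S$ otherwise. Every nonzero polynomial $g\in k[t,z_1,\dots,z_j]$ can be made a term of $B$, and hence of $A$.*

If $j=0$, then $g$ is a sum of terms with distinct values. Make the one of least value divide the others.

If $j>0$, use induction on the degree of $g$ in $z_j$. In degree zero, apply (1) for $j-1$. In positive degree, $\partial_jg$ is a nonzero polynomial of smaller degree, so we can make it a term. By Lemma 2.5(1), in the new frame $g\in\hat B_{\le j}$ and $I_{j-1}(g)$ is generated by a term. By (3) for $j-1$, we can make $g$ either a term or linear over $\hat B_{\le j-1}$. In the latter case, a move of level $j$ along $g$ makes it a term.

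**Step 2.** *Power series.* Put $\gamma=\nu(f)$ in case (1), and $\gamma=\nu(c)$ in case (2). Choose $N$ so large that all monomials $M$ of degree $N$ in $\hat y,z_1,\dots,z_j$ have value greater than $\gamma$. Write
$$f=f_0+\sum_M f_M\,M,\qquad f_0\in\kappa[\hat y,z_1,\dots,z_j],\quad f_M\in\hat A.$$
The element $f_0$ is algebraic over $k[t,z_1,\dots,z_j]$. If $f_0\ne0$, it therefore divides a nonzero element $g$ of this ring, namely the constant coefficient of an equation of least degree. If $f_0=0$, put $g=1$.

Apply Step 1 to $gz_1\cdots z_j$. Afterwards every $M$ is a term, and $f_0$ is a term or zero.

In case (1), $\nu(f_0)=\gamma<\nu(M)$. Make $f_0$ divide every $M$; then $f$ is a unit times $f_0$. In case (2), $\nu(f_0)>\gamma$. Make $c$ divide $f_0$ and every $M$. ∎

### Monomialization in rank 1

In the next three statements, $R\subset S$ is a pair of type $l<d$, and $f=w_{l+1}$. Unless we say otherwise, derivatives are taken in $\hat S$.

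**Lemma 3.2.** *There is an index $i>l$ with $\nu(\partial_if)<\infty$.*

*Proof.* Let $\mathfrak a\subset\hat S$ be the prime ideal of elements of infinite value. If the lemma fails, the square matrix $(\partial_iw_j)_{i,j>l}$ is singular modulo $\mathfrak a$. So there is a derivation $\partial=\sum_{i>l}\lambda_i\partial_i$, with the $\lambda_i\in\hat S$ not all in $\mathfrak a$, such that $\partial w_j\in\mathfrak a$ for $j>l$. Also $\partial w_j=0$ for $j\le l$. By (2.1), $\partial R\subset\mathfrak a$.

Since $\mathfrak a\cap S=0$, $\partial$ induces a derivation $K\to\operatorname{Frac}(\hat S/\mathfrak a)$ that vanishes on $J$. It is zero, because $K/J$ is separable algebraic. Thus $\lambda_i=\partial z_i\in\mathfrak a$ for all $i>l$, a contradiction. ∎

**Lemma 3.3.** *After renumbering $z_{l+1},\dots,z_d$ and making moves of the pair, $I_l(f)$ is generated by a term.*

*Proof.* Renumber so that $\nu(\partial_df)<\infty$, and make $\partial_df$ a term by Theorem 3.1. By Lemma 2.5(1), $I_{d-1}(f)$ is then generated by a term.

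Suppose that $I_j(f)$ is generated by a term, with $j>l$. Write $f=a+c\zeta$ as in Lemma 2.3. By Theorem 3.1, moves of level at most $j$ make $\partial_ja$ either a term or a multiple of $c$. By Lemma 2.5, the same holds for the derivative $\partial_ja$ in the new frame, and we still have $I_j(f)=(c)$. Hence
$$I_{j-1}(f)=(c,\partial_jf)=(c,\partial_ja).$$
After a move of level $0$, this ideal is generated by a term. Descending induction on $j$ finishes the proof. ∎

**Theorem 3.4.** *There are transforms of $R$ and $S$ that form a pair of type $l+1$.*

*Proof.* By Lemmas 3.3 and 2.3, we may assume that $I_l(f)=(c)$ and $f=a+c\zeta$, with $a\in\hat S_{\le l}$ and $\zeta$ a nonunit. Truncate $a$ to a polynomial $a_0\in\kappa[\hat y,z_1,\dots,z_l]$ such that
$$\nu(f-a_0)>\nu(c).\tag{3.1}$$
Choose a nonzero polynomial $G$ with coefficients in $k[t,z_1,\dots,z_l]$ such that $G(a_0)=0$. Let $m$ be its degree, and put
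$$g_i=G^{(i)}(f)\in R\cap\hat R_{\le l+1}\qquad(0\le i\le m).$$

Call a pair $R'\subset S'$ of type $l$ *admissible* if $R'$ arises from $R$ by moves of level at most $l+1$, and $S'$ arises from $S$ by moves of level at most $l$. Moves of the pair of level at most $l$ preserve admissibility. By Lemma 2.5(2), every admissible pair satisfies
$$I_l(f-a_0)=I_l(f)=(c)\quad\text{in }\hat S'.\tag{3.2}$$

By Theorem 3.1(1), $g_m$ is a term of $R'$ for some admissible pair. On the other hand, $g_0$ never is. If it were, its factor $f-a_0$ would be a term of $S'$. A term divides its derivatives, so (3.2) would show that $f-a_0$ divides $c$, contrary to (3.1).

Let $i\ge1$ be least such that $g_i$ is a term of $R'$ for some admissible pair. Fix such a pair, and put $g=g_{i-1}$. Then $I_l(g)$ is generated by a term in both rings:

- In $\hat R$ we have $\partial_{l+1}g=g_i$. So in $\hat R'$, $I_l(g)$ is generated by a term times $g_i$, by Lemma 2.5(1).
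- In $\hat S'$ we have $\partial_jg=g_i\,\partial_jf$ for $j>l$. So $I_l(g)=(g_ic)$, by (3.2).

Apply Theorem 3.1(3) with $j=l$, first to $R'$ and then to $S'$. We may now assume that in each ring $g$ is either a term or linear over the subring of level $l$.

By the choice of $i$, $g$ is not a term of $R'$. So there is a move $R'\to R''$ of level $l+1$ along $g$. If $g$ were a term of $S'$, Lemma 2.7 would give an admissible pair $R''\subset S''$ with $g$ a term of $R''$. This again contradicts the choice of $i$.

Hence $g$ is linear over $\hat S'_{\le l}$. After renumbering $z_{l+1},\dots,z_d$, it is linear over $\hat S'_{\le d-1}$. Make a move of level $d$ along $g$ in $S'$, and restore the inclusion of $R''$ by Lemma 2.7. The two frames now share $z_1,\dots,z_l$ and $g^*$. After renumbering, they form a pair of type $l+1$. ∎

We now drop the assumption on $\kappa(V)$. Part (1) below is [C1, Theorem 4.1]. Part (2), which resembles the additions made in [C4], is needed for higher rank.

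**Theorem 3.5.** *Under the hypotheses of Theorem A, suppose that $V$ has rank 1, and let $0\ne g\in S$. Then there are transforms $R'\subset S'$, with regular parameters $(x_1,\dots,x_s,z_1,\dots,z_d)$ and $(y_1,\dots,y_s,z_1,\dots,z_d)$, such that:*

1. *the $x_i$ are units of $S'$ times monomials in $y$, with nonsingular matrix of exponents;*
2. *each of the ideals $gS'$ and $pS'$, where $p$ is a center used in $R\to R'$, is generated by a monomial in $y$.*

*Proof.* Apply Lemma 1.3. Transform $R$ into a frame, and then $S$ into a frame containing it. This is a pair of type $0$. Applying Theorem 3.4 $d$ times gives a pair of type $d$. Every such pair satisfies (1), since the $x_i$ are terms with rationally independent values.

Each center used so far on the side of $R$ generates a principal ideal in $S'$. Let $q$ be the product of $g$ and generators of these ideals. By Theorem 3.1(1), further moves of the pair make $q$, and hence each of its factors, a term. The centers of these further moves are generated by terms, by Lemma 2.1. This proves (2). ∎

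## 4. Monomialization

Suppose that $V$ has rank at least 2, and let $P$ be its largest nonmaximal prime. Then $V_P$ has smaller rank, and $V/P$ has rank 1. For an excellent regular local ring $A$ dominated by $V$, write $\bar A=A/(P\cap A)$. Call a transform $A\to A'$ *$P$-trivial* if $A'_P=A_P$.

We will monomialize separately over $V_P$ and over $V/P$, and then combine the results. The next lemmas provide the lifts; compare [C1, Theorem 4.3] and [NS].

**Lemma 4.1.** *Suppose that $P\cap A=(\eta_1,\dots,\eta_r)$, where $\eta$ is part of a regular system of parameters.*

1. *Every transform of $\bar A$ along $V/P$ equals $\overline{A'}$ for a $P$-trivial transform $A'$ with $P\cap A'=(\eta)$. Its centers are generated by lifts of the parameters generating the given centers.*
2. *Let $\mu$ be a monomial in lifts of regular parameters of $\bar A$. For any $i$, there is a $P$-trivial transform that replaces $\eta_i$ by $\eta_i/\mu$, keeps the other parameters, and leaves $\bar A$ unchanged.*

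*Proof.* (1) Lift the parameters generating a center to $q_1,\dots,q_m$, with $q_1$ of least value. Then $(\eta,q)$ is part of a regular system of parameters. We have
$$A[q/q_1]=A[T_2,\dots,T_m]/(q_1T_j-q_j),$$
and the same presentation holds over $\bar A$. Hence $A[q/q_1]/(\eta)=\bar A[\bar q/\bar q_1]$. Localize at the center of $V$. The transform is $P$-trivial, since $q_1\notin P$.

(2) For each parameter $q$ occurring in $\mu$, counted with multiplicity, blow up $(\eta_i,q)$. Since $\eta_i\in P$ and $q\notin P$, this replaces $\eta_i$ by $\eta_i/q\in P$. ∎

**Lemma 4.2.** *Let $\xi_1,\dots,\xi_r$ be regular parameters of $A_P$. After a $P$-trivial transform, and after multiplying the $\xi_i$ by units of $A_P$, they generate $P\cap A$ and form part of a regular system of parameters of $A$.*

*Proof.* By Theorem 1.1(2), we may assume that $\bar A$ is regular. Then $P\cap A=(\eta)$ as in Lemma 4.1. Suppose inductively that $\eta_i$ and $\xi_i$ are associates in $A_P$ for $i<j$.

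Rescale $\xi_j$ so that $\xi_j=\sum a_i\eta_i$ with $a_i\in A$. Some $a_i$ with $i\ge j$ lies outside $P$; renumber the $\eta_i$ with $i\ge j$ so that $a_j$ does. By Lemmas 1.2(1) and 4.1(1), we may assume that $a_j\equiv\delta\mu$ modulo $(\eta)$, with $\delta$ a unit and $\mu$ as in Lemma 4.1(2). Thus
$$\xi_j=(\delta\mu+b\eta_j)\eta_j+\sum_{i\ne j}b_i\eta_i$$
for some $b,b_i\in A$. Use Lemma 4.1(2) to substitute $\eta_j=\mu\eta'_j$, and $\eta_i=\mu^2\eta'_i$ for $i\ne j$. Then
$$\xi_j/\mu^2=(\delta+b\eta'_j)\eta'_j+\sum_{i\ne j}b_i\eta'_i,$$
so $\xi_j/\mu^2$ can replace $\eta'_j$. ∎

**Corollary 4.3.** *Every transform of $A_P$ along $V_P$ equals $A'_P$ for a transform $A'$ of $A$ along $V$.*

*Proof.* It suffices to lift one monoidal transform. By Lemma 4.2, after a $P$-trivial transform its center is generated by part of a regular system of parameters of $A$. Blow up these parameters, and use that blowing up commutes with localization. ∎

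### Proof of Theorem A

We use induction on the rank of $V$. In rank 0 the rings are fields, and rank 1 is Theorem 3.5. In higher rank, let $P$ be as above.

By Lemma 1.3, we may assume that $\kappa(V)$ is algebraic over $\kappa(R)$. By (1.1), $\kappa(V_P)$ has finite transcendence degree over $\kappa(R_P)$, and a transcendence basis can be chosen in the image of $V\cap J$. So by Lemma 1.2(2), we may also assume that $\kappa(V_P)$ is algebraic over $\kappa(R_P)$.

Let $R_1\subset S_1$ be any transforms of $R$ and $S$. Then $\operatorname{Frac}\bar S_1$ is algebraic over $\operatorname{Frac}\bar R_1$, and (1.1) gives
$$\dim(S_1)_P\le\dim(R_1)_P,\qquad\dim\bar S_1\le\dim\bar R_1.$$
The left sides add up to $\dim S_1$, and the right sides to $\dim R_1$. These are equal, so both inequalities are equalities. Hence the hypotheses of Theorem A hold for $(R_1)_P\subset(S_1)_P$ with $V_P$. They also hold for $\bar R_1\subset\bar S_1$ with the restriction of $V/P$, which has rank 1.

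**Step 1.** *The localizations.* By induction, $R_P$ and $S_P$ have transforms $R^\circ\subset S^\circ$ along $V_P$ with regular parameters $\xi$ and $\eta$ such that
$$\xi_i=\psi_i\,\eta_1^{a_{i1}}\cdots\eta_r^{a_{ir}},\qquad\det(a_{ij})\ne0,\tag{4.1}$$
where the $\psi_i$ are units of $S^\circ$. Rescaling the parameters by units preserves this form.

By Corollary 4.3 and Lemma 4.2, there is a transform $R_1$ with $(R_1)_P=R^\circ$ in which $\xi$, rescaled, generates $P\cap R_1$ and is part of a regular system of parameters. Lift $S_P\to S^\circ$ by Corollary 4.3. Since $R_1\subset S^\circ$, Lemma 1.2(2) gives a further $P$-trivial transform containing $R_1$. Then apply Lemma 4.2 to $\eta$.

We obtain $S_1\supset R_1$ with $(S_1)_P=S^\circ$, in which $\eta$ generates $P\cap S_1$ and is part of a regular system of parameters. The $\eta_j$ are prime elements of $S_1$ and divide nothing outside $P$. So (4.1) shows that $\psi_i\in S_1\setminus P$.

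**Step 2.** *The quotients.* Apply Theorem 3.5 to $\bar R_1\subset\bar S_1$, with $g=\prod\bar\psi_i$. By Lemma 4.1(1), lift the two resulting sequences to $R_1\to R'$ and $S_1\to S_2$. Lift the two full systems of parameters to $x_1,\dots,x_m\in R'$ and $y_1,\dots,y_m\in S_2$.

Then $(\xi,x)$ and $(\eta,y)$ are regular parameters of $R'$ and $S_2$. In $\bar S_2$, the $\bar x_i$ are units times monomials in $\bar y$, with a nonsingular matrix of exponents $(b_{ij})$.

**Step 3.** *Combining the two.* Put $\pi=y_1\cdots y_m$. For each $N$, Lemma 4.1(2) gives a transform $S^{(N)}$ of $S_2$ with regular parameters $(\eta/\pi^N,y)$. Their increasing union $U$ is a local ring dominated by $V$. It satisfies $U/(P\cap U)=\bar S_2$ and $P\cap U=\pi(P\cap U)$. Therefore, for $h\in U$ and a monomial $\mu$ in $y$:

> $(*)$ If $\bar\mu$ divides $\bar h$, then $\mu$ divides $h$ in $U$. If $\bar h/\bar\mu$ is a unit, then so is $h/\mu$.

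We claim that $R'\subset U$. Suppose that one ring in the sequence $R_1\to R'$ lies in $U$. Let $(q_1,\dots,q_e)$ be the next center, with $q_1$ of least value. By Theorem 3.5(2), $\bar q_1$ is a unit times a monomial in $\bar y$, and it divides every $\bar q_j$ in $\bar S_2$. By $(*)$, $q_1$ divides every $q_j$ in $U$. So the next ring lies in $U$, and the claim follows.

Again by $(*)$, the $x_i$ and $\psi_i$ are units of $U$ times monomials in $y$. The ring $R'$ is a localization of a finitely generated $R_1$-algebra. So for large $N$, the ring $S'=S^{(N)}$ contains $R'$ and these finitely many units. Since $V$ dominates both rings, $S'$ dominates $R'$.

By (4.1), the parameters $(\xi,x)$ of $R'$ are units of $S'$ times monomials in the parameters $(\eta/\pi^N,y)$. The matrix of exponents is
$$\begin{pmatrix}(a_{ij})&*\\0&(b_{ij})\end{pmatrix},$$
which has nonnegative entries and nonzero determinant. ∎
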